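\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dashind}{\text{-}\!\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\llip}{\langle\!\langle}
\newcommand{\rrip}{\rangle\!\rangle}

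\begin{document}

\title[Induction-in-stages without normality]{Induction-in-stages for crossed products\\ by arbitrary homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a coaction of a locally compact group $G$ on a $C^*$-algebra, and closed subgroups $H\subset K$ of $G$. An Huef, Kaliszewski, Raeburn and Williams induced representations from the crossed product by $G/K$ to the crossed product by $G/H$, and proved induction-in-stages, under normality hypotheses on both the coaction and the subgroups. Here we remove all these hypotheses. We use bimodules of half-densities, which we construct for every weakly proper action, free or not. We then show that the representations induced from $G/G$ are the quasi-regular ones, that full crossed products by homogeneous spaces are universal for covariant pairs, and that there is an imprimitivity theorem for every pair $H\subset K$.
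\end{abstract}

\maketitle

\section{Introduction}

Let $\delta$ be a coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $H$ be a closed subgroup of $G$. Echterhoff, Kaliszewski and Raeburn attached to these data a reduced crossed product $B\rtimes_{\delta,r}(G/H)$ \cite{ekr}. An Huef and Raeburn \cite{hrman} recognised it as a generalised fixed-point algebra, in the sense of Rieffel \cite{proper,integrable}, for the dual action of $H$ on $B\rtimes_\delta G$.

In \cite{fix}, an Huef, Kaliszewski, Raeburn and Williams used this description to define an induction process $\Ind_{G/K}^{G/H}$ when $\delta$ is normal and $H$ is a normal subgroup of $K$. They asked three things of such a process: an imprimitivity theorem, regularity, and induction-in-stages. Their main theorem \cite[Theorem~7.3]{fix} gives
\begin{equation}\label{iis}
\Ind_{G/K}^{G/H}\circ\Ind_{G/L}^{G/K}\cong\Ind_{G/L}^{G/H}\qquad(H\subset K\subset L)
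\end{equation}
provided that $\delta$ is normal and that $H$ and $K$ are both normal in $L$. The authors note that they could not dispense with normality of the subgroups, which enters because their bimodule is built from an action of the group $K/H$.

The other results of this kind that we know of also require quotient groups. For normal subgroups of $G$, Mansfield's induction \cite{man} was done in stages in \cite{kqr} for normal coactions and in \cite{jfa} for maximal ones. Buss and Echterhoff later developed full and exotic fixed-point algebras \cite{be1,be2}, and used them to define full crossed products by arbitrary homogeneous spaces and to prove a Mansfield theorem for them \cite{be3}. This gives induction from $G/K$ to $G$ for every $K$, but their theorem on iterated fixed-point algebras is for normal subgroups. When $H$ is not normal in $K$, the closest result is an imprimitivity theorem of an Huef, Kaliszewski and Raeburn \cite[Theorem~3.2]{hecke}, in which $K=G$ is discrete, $\delta$ is maximal, and $(G,H)$ is a Hecke pair.

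In this paper we construct an induction process for every coaction and every pair of closed subgroups, and show that it has all three properties (Theorem~\ref{main} and Corollary~\ref{imp}). It coincides with the process of \cite{fix} whenever the latter is defined. Thus \eqref{iis} holds with no normality hypotheses. It applies, for example, to chains of parabolic subgroups in $SL_n(\mathbb R)$, where a nontrivial quotient $K/H$ is not a group and has no invariant measure.

Several of the ideas are old. We replace invariant measures by half-densities, as in Blattner's construction of induced representations \cite{blattner}. We are guided by the principle that induction is dual to restriction \cite{echterhoff,kqr}, of which \cite[Theorem~4.6]{fix} is an instance. For full or reduced crossed products one could take that principle as a definition, and \eqref{iis} would then be formal. We instead give a concrete bimodule, which also works for non-free actions and for general coactions, and from which regularity and imprimitivity can be proved. Our covariance condition is a braided commutation relation of the kind used by Vaes \cite[\S8]{vaes} and by Roy and Timmermann \cite{rt}. Our imprimitivity algebras are modelled on the twisted products in those papers and in \cite{mrw}, where functoriality for correspondences is also studied. The proofs do not use results from these three papers.

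We begin by collecting the facts we need about fixed-point algebras, Green induction and coactions. In \S\ref{sec:half} we construct the bimodules and relate them to restriction, and in \S\ref{sec:stages} we prove induction-in-stages for fixed-point algebras (Theorem~\ref{stages}). The applications to coactions come last. In \S\ref{sec:cov} we show that, for maximal coactions, the full crossed products of \cite{be3} and the imprimitivity algebras of our bimodules are universal for covariant pairs. For the crossed products, such descriptions were given for dual coactions in \cite{ekr} and for discrete groups in \cite{eq}. In \S\ref{sec:main} we pass to arbitrary coactions and prove the main theorem.

\section{Preliminaries}

Subgroups are closed, and each carries a fixed left Haar measure. Inner products are linear in the second variable. Representations are nondegenerate, and are extended to multiplier algebras without change of notation. Right-Hilbert bimodules are full and have nondegenerate left actions; our reference for them is \cite{tfb}. A product of subspaces means the linear span of the products. We write $\lambda$ and $\rho$ for the regular representations of $G$, so that $\rho_s\zeta(t)=\Delta_G(s)^{1/2}\zeta(ts)$, and $M$ for representations by multiplication operators.

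\subsection{Averaging}
Let $G$ act properly, but not necessarily freely, on the right of a locally compact space $T$, and put $\rt_s(f)(t)=f(ts)$. A \emph{system over $T$} consists of an action $\alpha$ of $G$ on a $C^*$-algebra $A$ and a nondegenerate equivariant homomorphism $\phi:C_0(T)\to M(A)$. These are the weakly proper actions of \cite{be1}. We suppress $\phi$, and put $A_0=C_c(T)AC_c(T)$. We say that a nonnegative $f\in C_c(T)$ \emph{supports} $a$ if $fa=a=af$. A net in $A_0$ converges \emph{with control} if it converges in norm and one $f$ supports all its terms.

Let $\MM$ be the $*$-algebra of double centralisers of $A_0$. It contains $A_0$ as an ideal, every continuous function on $T$ defines an element of it, and $\alpha$ extends to it. Let $H$ be a subgroup and $\psi:H\to(0,\infty)$ a continuous homomorphism. For $a$ in $A_0$ or $C_c(T)$, define
\[
E^H_\psi(a)=\int_H\psi(h)\alpha_h(a)\,dh\in\MM.
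\]
This means that the formula holds after multiplication on either side by an element of $A_0$; by properness, the integrand then has compact support. All identities in $\MM$ below are checked in this way, so Fubini's theorem always applies. If $a\in A_0$ and $f\in C_c(T)$, then $fE_\psi^H(a)$ and $E_\psi^H(a)f$ belong to $A_0$. We write $E^H=E^H_1$ and $A_0^H=E^H(A_0)$. For $h\in H$, changing variables gives
\begin{equation}\label{av1}
\alpha_h(E^H_\psi(a))=\psi(h)^{-1}E^H_\psi(a),\qquad E^H(\alpha_h(a))=\Delta_H(h)^{-1}E^H(a).
\end{equation}
If $m\in\MM$ satisfies $\alpha_h(m)=\psi'(h)^{-1}m$ for $h\in H$, and $am,ma\in A_0$, then
\begin{equation}\label{av2}
E^H_\psi(a)m=E^H_{\psi\psi'}(am),\qquad mE^H_\psi(a)=E^H_{\psi\psi'}(ma).
\end{equation}

\subsection{Fixed-point algebras and their representations}\label{sec:fix}
We use the following results of Buss and Echterhoff (see \cite[\S2]{be1}, or the summary in \cite[\S2]{be3}). With the inner product
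\[
\llip a,b\rrip(h)=\Delta_H(h)^{-1/2}a^*\alpha_h(b),
\]
$C_c(T)A$ completes to a Hilbert module $\FF_H$ over the full crossed product $A\rtimes H$. It is full if $H$ acts freely on $T$. Left multiplication embeds $A_0^H$ as a dense $*$-subalgebra of $A^H_{\max}:=\KK(\FF_H)$, and $E^H(ab^*)$ is the rank-one operator $\theta_{a,b}$. Using $A\rtimes_rH$ instead gives a quotient $A^H_r$, which is the closure of $A_0^H$ in $M(A)$. For $A=C_0(T)$ both algebras are $C_0(T/H)$.

For $c\geq0$ and $f\geq0$ we have $\|E^H(fcf)\|_{\max}\leq\|\llip fc^{1/2},fc^{1/2}\rrip\|_1$. So there are constants $C_f$ such that
\begin{equation}\label{est}
\|E^H(a)\|_{\max}\leq C_f\|a\|\quad\text{whenever $f$ supports $a$.}
\end{equation}

Let $(\sigma,U)$ be a covariant representation of $(A,H,\alpha)$ on $\WW$. We write $a\xi$ for $\sigma(a)\xi$, and put $\WW_c=C_c(T)\WW$. The map $a\otimes\xi\mapsto a\xi$ identifies $\FF_H\otimes_{A\rtimes H}\WW$ with the Hausdorff completion $\WW^H$ of $\WW_c$ in the form
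\[
(\xi\mid\eta)_H=\int_H\Delta_H(h)^{-1/2}(\xi\mid U_h\eta)\,dh.
\]
We write $[\xi]_H$ or $[\xi]$ for the class of $\xi$. For $f\in C_c(T)$, the map $\xi\mapsto[f\xi]$ is bounded on $\WW$. The space $\WW^H$ depends only on $(\sigma\circ\phi,U)$, and the induced representation of $A^H_{\max}$ on it is given by
\[
\sigma^H(m)[\xi]=[m\xi]\qquad(m\in A_0^H).
\]
Since $\FF_H$ is a Morita equivalence with an ideal of $A\rtimes H$, every representation of $A^H_{\max}$ is equivalent to some $\sigma^H$. The representations of $A_r^H$ are those obtained when $\sigma\rtimes U$ factors through $A\rtimes_rH$. If $H$ acts freely, then $\ker\sigma^H$ and $\ker(\sigma\rtimes U)$ are matched by the Rieffel correspondence.

\subsection{Green induction}\label{sec:green}
For $(\sigma,U)$ as above, let $\II_H(\WW)$ be the space $L^2(G,\WW)^H$ formed from the covariant representation $(1\otimes M,U\otimes\rho)$ of $(C_0(G),H,\rt)$. Sending $F\in C_c(G,\WW)$ to
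\[
s\mapsto\int_H\Delta_G(h)^{1/2}\Delta_H(h)^{-1/2}U_hF(sh)\,dh
\]
identifies $\II_H(\WW)$ with the usual space of the induced representation. The elements $a\in A$, $t\in G$ and $\varphi\in C_0(G/H)$ act on representatives by
\[
(aF)(s)=\alpha_s^{-1}(a)F(s),\quad(\lambda_tF)(s)=F(t^{-1}s),\quad(\varphi F)(s)=\varphi(sH)F(s).
\]
In particular, we identify $L^2(G/H)$ with $L^2(G)^H$, and then the quasi-regular representation is $\lambda^{G/H}_s[f]=[\lambda_sf]$.

If $\beta$ is an action of $G$ on a $C^*$-algebra $D$, a \emph{$D$-triple} consists of commuting representations of $A$ and $D$ and a unitary representation of $G$ which is covariant for both. Green's imprimitivity theorem \cite[Theorem~6]{green} says that, for the action $\lt$ by left translation, every $C_0(G/H)$-triple is equivalent to some $\II_H(\WW)$.

We also need two standard facts about reduced crossed products by subgroups $H\subset K$. First, Green induction takes representations of $A\rtimes_rH$ to representations of $A\rtimes_rK$ (see \cite[\S3]{fix}). Second, a faithful representation of $A\rtimes_rK$ restricts to a faithful representation of $A\rtimes_rH$. Indeed, if $\sigma$ is faithful, the restriction of the regular representation induced from $\sigma$ decomposes over the cosets $Hk$ as a continuous field of regular representations, induced from the faithful representations $\sigma\circ\alpha_k^{-1}$.

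\subsection{Coactions}
Coactions $\delta:B\to M(B\otimes C^*(G))$ are full and nondegenerate, as in \cite[Appendix~A]{enchilada}. The triple $(B\rtimes_\delta G,\hat\delta,j_G)$ is a system over $T=G$. If $w_G\in M(C_0(G)\otimes C^*(G))$ is the canonical unitary and $w=(j_G\otimes\lambda)(w_G)$, then
\begin{equation}\label{jcov}
(j_B\otimes\lambda)(\delta(b))=w(j_B(b)\otimes1)w^*.
\end{equation}
For $u$ in the Fourier--Stieltjes algebra $B(G)$ we put $\delta_u=(\id\otimes u)\circ\delta$, so that $\delta_u\delta_v=\delta_{uv}$ and $\|\delta_u\|\leq\|u\|$. A representation $\pi$ of $B$ on $\HH$ gives a representation
\[
\tilde\pi=((\pi\otimes\lambda)\circ\delta)\rtimes(1\otimes M)
\]
of $B\rtimes_\delta G$ on $L^2(G,\HH)$. There is a surjection $\Phi:(B\rtimes_\delta G)\rtimes G\to B\otimes\KK(L^2(G))$ such that $\tilde\pi\rtimes(1\otimes\rho)=(\pi\otimes\id)\circ\Phi$ for all $\pi$. The coaction is \emph{maximal} if $\Phi$ is injective, and \emph{normal} if $j_B$ is injective. By \cite[Theorem~3.3]{ekq}, every coaction has a \emph{maximalisation}: a maximal coaction $(B^m,\delta^m)$ and an equivariant surjection $q:B^m\to B$ such that $q\rtimes G$ is an isomorphism.

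\section{Half-densities and restriction}\label{sec:half}

In this section $(A,\alpha,\phi)$ is a system over $T$, and $H\subset K$ are subgroups of $G$. Define
\[
\chi(h)=\chi_{H,K}(h)=\Delta_K(h)^{1/2}\Delta_H(h)^{-1/2},\qquad\ZZ_K^H=E^H_\chi(A_0)\subset\MM.
\]
When $A=C_0(T)$ and the action is free, the elements of $\ZZ_K^H$ are half-densities along the fibres of $T/H\to T/K$. By \eqref{av1} the nonzero ones are unbounded unless $\chi=1$, and this is why we work in $\MM$ rather than $M(A)$.

\begin{thm}\label{bimod}
\textnormal{(1)} With actions given by multiplication in $\MM$, and with
\begin{equation}\label{ip}
\langle E_\chi^H(a),y\rangle=E^K(a^*y)\qquad(a\in A_0,\ y\in\ZZ_K^H),
\end{equation}
the Hausdorff completion $Z_K^H$ of $\ZZ_K^H$ is a right-Hilbert $A^H_{\max}$\,--\,$A^K_{\max}$ bimodule.

\textnormal{(2)} Let $(\sigma,U)$ be a covariant representation of $(A,K,\alpha)$ on $\WW$. For each $x\in\ZZ_K^H$ there is a bounded operator $Q_x:\WW^K\to\WW^H$ such that
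\begin{equation}\label{adj}
Q_x^*[\eta]_H=[x^*\eta]_K\qquad(\eta\in\WW_c).
\end{equation}
The map $x\otimes v\mapsto Q_xv$ extends to an isometry of $Z_K^H\otimes_{\sigma^K}\WW^K$ into $\WW^H$ which intertwines $Z_K^H\dashind\sigma^K$ and $\sigma^H$. It is unitary if $K$ acts freely on $T$.
\end{thm}

Here $x^*\eta$ means $(x^*f)\eta$ for any $f\in C_c(T)$ with $f\eta=\eta$. We prepare for the proof with two lemmas.

\begin{lemma}\label{alg}
The space $\ZZ_K^H$ is an $A_0^H$\,--\,$A_0^K$ bimodule. The form \eqref{ip} is well defined, and
\begin{equation}\label{ip2}
\langle x,E^H_\chi(b)\rangle=E^K(x^*b).
\end{equation}
For $m\in A_0^H$ and $n\in A_0^K$ we have $\langle x,y\rangle^*=\langle y,x\rangle$, $\langle x,yn\rangle=\langle x,y\rangle n$ and $\langle mx,y\rangle=\langle x,m^*y\rangle$. If $a_i\to0$ with control, then $\|\langle E_\chi^H(a_i),E_\chi^H(a_i)\rangle\|_{\max}\to0$.
\end{lemma}

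\begin{proof}
The first assertion follows from \eqref{av2}. For $a,b\in A_0$ we use \eqref{av1}, and then replace $h$ by $h^{-1}$:
\begin{align*}
E^K(a^*E_\chi^H(b))&=\int_H\chi(h)\Delta_K(h)^{-1}E^K(\alpha_h^{-1}(a^*)b)\,dh\\
&=\int_H\chi(h)^{-1}\Delta_K(h)\Delta_H(h)^{-1}E^K(\alpha_h(a^*)b)\,dh=E^K(E_\chi^H(a)^*b).
\end{align*}
So \eqref{ip} is well defined and \eqref{ip2} holds. The three identities follow from \eqref{ip}, \eqref{ip2} and \eqref{av2}. If $f$ supports $a$, then in $a^*E_\chi^H(a)=\int_H\chi(h)a^*\alpha_h(a)\,dh$ the integrand vanishes off a compact set depending only on $f$. Hence $a_i^*E_\chi^H(a_i)\to0$ with control, and \eqref{est} applies.
\end{proof}

The second lemma is a weighted form of \cite[Proposition~2.1]{fix}.

\begin{lemma}\label{approx}
For every subgroup $H$ and every $\psi$, each $a\in A_0$ is a limit with control of elements of $A_0E_\psi^H(A_0)$.
\end{lemma}

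\begin{proof}
Let $f$ support $a$, and choose a nonnegative $g\in C_c(T)$ which is positive on $\supp f$. The continuous function $p=E_\psi^H(g^2)$ is positive on $\supp f$, so $a'=a(f/p)$ belongs to $A_0$. Let $\{e_i\}$ be an approximate identity for $A$. In
\[
a'E_\psi^H(ge_ig)=\int_H\psi(h)\,a'\rt_h(g)\,\alpha_h(e_i)\rt_h(g)\,dh
\]
only a fixed compact set of $h$ contributes, and $a'\rt_h(g)\alpha_h(e_i)\to a'\rt_h(g)$ uniformly on that set. So these elements converge with control to $a'p=af=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bimod}]
Let $(\sigma,U)$ be as in (2). For $a\in A_0$ and $\xi\in\WW_c$, put
\[
P(a,\xi)=\int_K\Delta_K(k)^{-1/2}aU_k\xi\,dk\in\WW_c.
\]
For $h\in H$ we have $U_hP(a,\xi)=\Delta_K(h)^{1/2}P(\alpha_h(a),\xi)$. So for $x=E_\chi^H(a)$ and $\eta\in\WW_c$,
\begin{equation}\label{key}
(\eta\mid P(a,\xi))_H=\int_H\!\int_K\chi(h)\Delta_K(k)^{-1/2}(\alpha_h(a^*)\eta\mid U_k\xi)\,dk\,dh=(x^*\eta\mid\xi)_K.
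\end{equation}
The case $H=K$ of \eqref{key} says that
\begin{equation}\label{key2}
[P(c,\xi)]_K=\sigma^K(E^K(c))[\xi]_K\qquad(c\in A_0).
\end{equation}
Now let $y=E_\chi^H(b)$ and $\zeta\in\WW_c$. Equations \eqref{key}, \eqref{key2} and \eqref{ip2} give
\[
(P(b,\zeta)\mid P(a,\xi))_H=(P(x^*b,\zeta)\mid\xi)_K=\big(\sigma^K(\langle x,y\rangle)[\zeta]\bigm|[\xi]\big).
\]
Thus $Q_x[\xi]_K:=[P(a,\xi)]_H$ defines a bounded operator, and
\begin{equation}\label{QQ}
Q_x^*Q_y=\sigma^K(\langle x,y\rangle).
\end{equation}
Equation \eqref{key} gives \eqref{adj}. It follows that $Q_x$ depends only on $x$, is linear in $x$, and satisfies $Q_{mx}=\sigma^H(m)Q_x$ and $Q_{xn}=Q_x\sigma^K(n)$.

Taking $\sigma^K$ faithful in \eqref{QQ}, we find that $\langle x,x\rangle\geq0$ and $\langle mx,mx\rangle\leq\|m\|_{\max}^2\langle x,x\rangle$ in $A^K_{\max}$. So $Z_K^H$ is a Hilbert module on which $A^H_{\max}$ acts by adjointable operators. We have $\langle\ZZ_K^H,\ZZ_K^H\rangle=E^K(A_0\ZZ_K^H)$ and $A_0^H\ZZ_K^H=E^H_\chi(A_0\ZZ_K^H)$. By Lemmas~\ref{alg} and~\ref{approx} and \eqref{est}, these are dense in $A^K_{\max}$ and $Z_K^H$. This proves (1), and \eqref{QQ} then gives the isometry in (2).

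Finally, suppose that $K$ acts freely. For $a,b\in A_0$ and $\xi\in\WW$ we have $P(a,b\xi)=(\sigma\rtimes U)(\llip a^*,b\rrip)\xi$. Since $A_0$ is dense in the full module $\FF_K$, the vectors $P(a,\xi)$ span a dense subspace of $\WW$. This subspace is invariant under $C_c(T)$, and the maps $\xi\mapsto[f\xi]_H$ are bounded, so its image in $\WW^H$ is dense.
\end{proof}

\section{Induction-in-stages for fixed-point algebras}\label{sec:stages}

We shall need completions other than the full ones. Call a family of ideals $J_H$ in $A^H_{\max}$, indexed by the subgroups of $G$, \emph{compatible} if $J_H\subset Z_K^H\dashind J_K$ whenever $H\subset K$. Then $Z^H_K(J):=Z_K^H/Z_K^HJ_K$ is a right-Hilbert $(A^H_{\max}/J_H)$\,--\,$(A^K_{\max}/J_K)$ bimodule in which the image of $\ZZ_K^H$ is dense. The zero family is compatible.

\begin{thm}\label{stages}
Let $(A,\alpha,\phi)$ be a system over a proper $G$-space, let $J$ be a compatible family, and let $H\subset K\subset L$ be closed subgroups of $G$. Then $x\otimes y\mapsto xy$ extends to an isomorphism of right-Hilbert bimodules
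\[
Z_K^H(J)\otimes_{A^K_{\max}/J_K}Z_L^K(J)\cong Z_L^H(J).
\]
For chains of four subgroups these isomorphisms are associative.
\end{thm}

\begin{proof}
Write $\chi=\chi_{H,K}$ and $\chi'=\chi_{K,L}$, so that $\chi\chi'=\chi_{H,L}$ on $H$. Let $x=E^H_\chi(a)$ and $x'$ belong to $\ZZ_K^H$, and let $y,y'\in\ZZ_L^K$. By \eqref{av1} and \eqref{av2},
\[
xy=E^H_{\chi\chi'}(ay)\in\ZZ_L^H\quad\text{and}\quad\langle x,x'\rangle y'=E^K_{\chi'}(a^*x'y').
\]
So \eqref{ip2} and \eqref{ip} give
\[
\langle y,\langle x,x'\rangle y'\rangle=E^L(y^*a^*x'y')=\langle xy,x'y'\rangle.
\]
Thus multiplication preserves inner products. Associativity in $\MM$ shows that it is a bimodule map, and also gives the last assertion. The range contains $E^H_{\chi\chi'}(A_0E^K_{\chi'}(A_0))$, which is dense by Lemmas~\ref{alg} and~\ref{approx}.
\end{proof}

Next we check that this covers the reduced algebras and the bimodules of \cite{fix}.

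\begin{prop}\label{reduced}
The kernels $J^r_H$ of the maps $A^H_{\max}\to A_r^H$ form a compatible family. If $G$ acts freely on $T$, then $J_H^r=Z_K^H\dashind J_K^r$. If also $H$ is normal in $K$, then $Z_K^H(J^r)$ is isomorphic to Rieffel's module for the action of $K/H$ on $A^H_r$, viewed as an $A_r^H$\,--\,$A_r^K$ bimodule by means of \cite[Theorem~4.5]{fix}.
\end{prop}

\begin{proof}
Let $\sigma\rtimes U$ be a faithful representation of $A\rtimes_rK$. By \S\ref{sec:fix} and \S\ref{sec:green}, $\ker\sigma^K=J^r_K$ and $\ker\sigma^H=J_H^r$. So the first two assertions follow from Theorem~\ref{bimod}(2).

If $H$ is normal in $K$, then $\chi=1$ and $\ZZ_K^H=A_0^H$. Give $K/H$ the quotient Haar measure. Rieffel's module is the completion of $C_c(T/H)A_r^HC_c(T/H)$ in the inner product $E^{K/H}(x^*y)$. The proof of \cite[Theorem~4.5]{fix} shows that this space contains $A_0^H$, and that the identification of its coefficient algebra with $A_r^K$ carries $E^{K/H}(E^H(c))$ to $E^K(c)$. For $x=E^H(a)$ and $y\in A_0^H$ we have $x^*y=E^H(a^*y)$, so the two inner products agree on $A_0^H$. For $f,g\in C_c(T/H)$, the map $c\mapsto fcg$ preserves $A_0^H$, and by \eqref{est} it is bounded from $A_r^H$ into Rieffel's module. So $A_0^H$ is dense there.
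\end{proof}

\section{Covariant representations}\label{sec:cov}

In this section $\delta$ is a maximal coaction of $G$ on $B$, and $(A,\alpha,\phi)=(B\rtimes_\delta G,\hat\delta,j_G)$. Following \cite{be3}, we call $B\rtimes_{\delta,\max}(G/H):=A^H_{\max}$ the \emph{full crossed product} by $G/H$.

We need a substitute for $C_0(G/H)\rtimes(K/H)$. Apply Theorem~\ref{bimod} to the system $(C_0(G),\rt,\id)$, and write $\YY=E_\chi^H(C_c(G))$ and $Y$ for the resulting $C_0(G/H)$\,--\,$C_0(G/K)$ bimodule. We define
\[
D=D_K^H:=\KK(Y).
\]
Left translations commute with $\rt$, so they give an action $\lt$ of $G$ on the bimodule $Y$, which is strongly continuous by Lemma~\ref{alg}. Let $\beta$ be the induced action on $D$. The left action on $Y$ is a nondegenerate equivariant homomorphism $C_0(G/H)\to M(D)$. For example, $D_H^H=C_0(G/H)$ and $D_G^H=\KK(L^2(G/H))$.

For a representation $\mu$ of $D$ on $\HH$, define $\tilde\mu$ on $L^2(G,\HH)$ by $(\tilde\mu(d)\zeta)(t)=\mu(\beta_t(d))\zeta(t)$. If $\pi$ represents $B$ on $\HH$, we say that $(\pi,\mu)$ is \emph{covariant} if
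\begin{equation}\label{cov}
(\pi\otimes\lambda)(\delta(b))\text{ commutes with }\tilde\mu(d)\text{ for all $b\in B$ and $d\in D$.}
\end{equation}
We use the same definition for coactions which are not maximal. When $\delta(b)=b\otimes s$, the condition reads $\pi(b)\mu(d)=\mu(\beta_s(d))\pi(b)$. Since $\tilde\mu$ always commutes with $1\otimes M$ and is covariant for $1\otimes\rho$, condition \eqref{cov} holds exactly when $(\tilde\pi,\tilde\mu,1\otimes\rho)$ is a $D$-triple.

\begin{thm}\label{universal}
Let $\delta$ be maximal, and let $H\subset K$ be closed subgroups of $G$.

\textnormal{(1)} There are nondegenerate homomorphisms $i_B$ of $B$ and $i_{G/H}$ of $C_0(G/H)$ into $M(A^H_{\max})$ such that the products $i_B(b)i_{G/H}(\varphi)$ span a dense subspace of $A^H_{\max}$. The map $\Pi\mapsto(\Pi\circ i_B,\Pi\circ i_{G/H})$ is a bijection from representations of $A^H_{\max}$ onto covariant pairs for $(B,C_0(G/H))$.

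\textnormal{(2)} Let $\kappa_B$ be the action of $B$ on $Z_K^H$ given by $i_B$. There is a nondegenerate homomorphism $\kappa_D:D\to\LL(Z_K^H)$ which agrees on $C_0(G/H)$ with the action given by $i_{G/H}$, and
\[
\KK(Z_K^H)=\clsp\{\kappa_B(b)\kappa_D(d):b\in B,\ d\in D\}.
\]
The map $\Psi\mapsto(\Psi\circ\kappa_B,\Psi\circ\kappa_D)$ is a bijection from representations of $\KK(Z_K^H)$ onto covariant pairs for $(B,D)$.
\end{thm}

We write $\pi\rtimes\mu$ for the representation corresponding to a covariant pair. The proof needs three lemmas. The isomorphism in the first is due to Buss and Echterhoff \cite[Corollary~4.7]{be1}, and computations like that in (3) go back to Mansfield \cite{man}. We include a proof because we need the precise formulas.

\begin{lemma}\label{theta}
There is an isomorphism $\Theta:A^G_{\max}\to B$ with the following properties.
\begin{enumerate}
\item For $m\in A_0^G$, a representation $\pi$ of $B$ on $\HH$, and compactly supported $\zeta\in L^2(G,\HH)$, we have $\pi(\Theta(m))\int_G\zeta=\int_G\tilde\pi(m)\zeta$.
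\item If $m=E^G(fj_B(b)g)$ with $f,g\in C_c(G)$, then $\Theta(m)=\delta_u(b)$, where $u(s)=(\bar f\mid\lambda_sg)$. Such elements $m$ span a dense subspace of $A^G_{\max}$.
\item $j_B\circ\Theta$ is the quotient map of $A^G_{\max}$ onto $A_r^G\subset M(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Through $\Phi$, the module $X=B\otimes L^2(G)$ is an $(A\rtimes G)$\,--\,$B$ imprimitivity bimodule. For $\zeta,\zeta'\in C_c(G)X$,
\[
\int_G\Delta_G(s)^{-1/2}\langle\zeta,(1\otimes\rho_s)\zeta'\rangle\,ds=\Big(\int_G\zeta\Big)^*\Big(\int_G\zeta'\Big):
\]
this is clear on $B\odot C_c(G)$, and both sides are continuous when the supports stay in a fixed compact set. So $a\otimes\zeta\mapsto\int_Ga\zeta$ is an isomorphism of Hilbert $B$-modules from $\FF_G\otimes_{A\rtimes G}X$ onto $B$. The domain is an $A^G_{\max}$\,--\,$B$ imprimitivity bimodule, so the left action gives an isomorphism $\Theta:A^G_{\max}\to\KK(B)=B$ with $\Theta(m)\int\zeta=\int m\zeta$. Tensoring with $\pi$ gives (1).

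For (2), take $\pi$ faithful, $(\sigma,U)=(\tilde\pi,1\otimes\rho)$, and $\zeta=\xi\otimes e$ with $e\in C_c(G)$ and $\int e=1$. Then
\[
P(fj_B(b)g,\zeta)=(1\otimes M(f))(\pi\otimes\lambda)(\delta(b))(\xi\otimes g),
\]
which has integral $\pi(\delta_u(b))\xi$. Since $\|[\zeta']_G\|=\|\int\zeta'\|$ for compactly supported $\zeta'$, equation \eqref{key2} and part (1) show that this integral is also $\pi(\Theta(m))\xi$. Every element of $A_0$ is a limit with control of sums of elements $fj_B(b)g$, so density follows from \eqref{est}.

For (3), note that for $a\in A_0$ the element $w^*(a\otimes g)$ of $A\otimes L^2(G)$ is the function $s\mapsto\rt_s(g)a$. So for $a,a'\in A_0$ and $m$ as in (2), equation \eqref{jcov} gives
\begin{align*}
a^*j_B(\delta_u(b))a'&=\big\langle w^*(a\otimes\bar f),(j_B(b)\otimes1)w^*(a'\otimes g)\big\rangle\\
&=\int_Ga^*\rt_s(f)j_B(b)\rt_s(g)a'\,ds=a^*ma'.\qedhere
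\end{align*}
\end{proof}

\begin{lemma}\label{span}
Both $A_0^G\YY$ and $\YY A_0^G$ are dense subspaces of $Z_K^H$.
\end{lemma}

\begin{proof}
By \eqref{av2}, these spaces are $E^H_\chi(A_0^GC_c(G))$ and $E^H_\chi(C_c(G)A_0^G)$. Fix $a\in A_0$. For $z\in C_c(G\times G)$, put $z_s(t)=z(ts,t)$ and $a_z=\int_G\alpha_s(a)z_s\,ds$. If $z=f\otimes g$, then $a_z=E^G(af)g\in A_0^GC_c(G)$. Every $z$ is a uniform limit of sums of such tensors with supports in a fixed compact set, so every $a_z$ is a limit with control of elements of $A_0^GC_c(G)$. Now let $g$ support $a$, and take $z(r,t)=e(t^{-1}r)g(t)$. Then $a_z=\int_Ge(s)\alpha_s(a)g\,ds$, and this converges with control to $a$ as $e$ runs through a standard approximate identity in $C_c(G)$. Lemma~\ref{alg} now gives the density of the first space. For the second, take adjoints in these approximations.
\end{proof}

Let $(\sigma,U)$ be a covariant representation of $(A,H,\alpha)$ on $\WW$. For $z\in C_c(G\times G)$ and $\xi\in\WW$, define $z\cdot\xi\in C_c(G,\WW)$ by $(z\cdot\xi)(t)=z(t,\cdot)\xi$. Let $\{z\cdot\xi\}_H\in L^2(G,\WW^H)$ be the function $t\mapsto[z(t,\cdot)\xi]_H$, and put
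\[
z'(s,r)=\Delta_G(s)^{-1/2}z(rs^{-1},r).
\]

\begin{lemma}\label{V}
There is a unitary $V_H:L^2(G,\WW^H)\to\II_H(\WW)$ with $V_H\{z\cdot\xi\}_H=[z'\cdot\xi]$, and there is a representation $\pi$ of $B$ on $\WW^H$ with
\begin{equation}\label{pi}
\pi(\Theta(m))[\xi]_H=[m\xi]_H\qquad(m\in A_0^G,\ \xi\in\WW_c).
\end{equation}
The unitary $V_H$ carries $(\tilde\pi,1\otimes\rho)$ to the induced representation of $(A,G,\alpha)$.
\end{lemma}

\begin{proof}
The inner product of $\{z_1\cdot\xi_1\}_H$ and $\{z_2\cdot\xi_2\}_H$ is
\[
\int_H\Delta_H(h)^{-1/2}(\xi_1\mid p_hU_h\xi_2)\,dh,\quad\text{where}\quad p_h(r)=\int_G\overline{z_1(t,r)}z_2(t,rh)\,dt.
\]
That of $[z_1'\cdot\xi_1]$ and $[z_2'\cdot\xi_2]$ is given by the same formula, with $p_h(r)$ replaced by
\[
\int_G\overline{z_1'(s,r)}\Delta_G(h)^{1/2}z_2'(sh,rh)\,ds=\int_G\Delta_G(s)^{-1}\overline{z_1(rs^{-1},r)}z_2(rs^{-1},rh)\,ds,
\]
and this equals $p_h(r)$. The map $z\mapsto z'$ is a bijection of $C_c(G\times G)$, and the span of the functions $z\cdot\xi$ contains $\WW_c\odot C_c(G)$, which has dense image in both spaces. So $V_H$ is unitary.

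Multiplying $z(t,r)$ by $f(t)$ multiplies $z'(s,r)$ by $\rt_s^{-1}(f)(r)$. Applying $\rho_t$ to the first variable of $z$ applies $\lambda_t$ to the first variable of $z'$. So when we transport the induced representation to $L^2(G,\WW^H)$, $C_0(G)$ acts by $1\otimes M$ and $G$ acts by $1\otimes\rho$. By maximality, the integrated form is a representation of $B\otimes\KK(L^2(G))$. It is the standard one on $1\otimes\KK(L^2(G))$, and so has the form $\pi\otimes\id$. Thus the transported representation is $(\tilde\pi,1\otimes\rho)$.

Since $\int z(t,r)\,dt=\int\Delta_G(s)^{-1/2}z'(s,r)\,ds$, for $\xi\in\WW_c$ and $e\in C_c(G)$ the function $V_H^*[\xi\otimes e]$ has compact support and integral $(\int\Delta_G^{-1/2}e)[\xi]_H$. An element $m$ of $A_0^G$ is $\alpha$-invariant, so in the induced representation it sends $[\xi\otimes e]$ to $[m\xi\otimes e]$. Now Lemma~\ref{theta}(1) gives \eqref{pi}.
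\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We first construct the homomorphisms. Choose $\sigma^H$ faithful. Both the representation $\pi$ of Lemma~\ref{V} and the representation $(\sigma\circ j_G)^H$ of $C_0(G/H)$ multiply $\sigma^H(A^H_{\max})$ into itself. So there are homomorphisms $i_B$ and $i_{G/H}$ into $M(A^H_{\max})$ such that
\[
i_B(\Theta(m))n=mn,\qquad i_{G/H}(\varphi)n=\varphi n
\]
for $m\in A_0^G$, $\varphi\in C_c(G/H)$ and $n\in A_0^H$. Since $Z_H^H=A^H_{\max}$, Lemma~\ref{span} with $K=H$ shows that the products, in either order, span dense subspaces of $A^H_{\max}$. In particular, both homomorphisms are nondegenerate. For every $(\sigma,U)$, the representation in \eqref{pi} is $\sigma^H\circ i_B$. Since $A_0^H\ZZ_K^H$ is dense in $Z_K^H$, the elements $\Theta(m)$ and $\varphi$ act on $\ZZ_K^H$ as multiplication by $m$ and $\varphi$.

For $y,y'\in\YY$ and $n,n'\in A_0^K$, equations \eqref{av2} and \eqref{ip} give $yn\in\ZZ_K^H$ and $\langle yn,y'n'\rangle=n^*\langle y,y'\rangle n'$. If $m\in A_0^G$, and $\varphi\in C_c(G/K)$ is $1$ on $\supp y$, then $ym=y(\varphi m)\in\YY A_0^K$. So by Lemma~\ref{span}, $y\otimes n\mapsto yn$ extends to an isomorphism
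\[
Y\otimes_{C_0(G/K)}A^K_{\max}\cong Z_K^H.
\]
We put $\kappa_D(d)=d\otimes1$; this has the stated restriction to $C_0(G/H)$. For $x$ in $\YY$ or $Z_K^H$, let $S_x:A^K_{\max}\to Z_K^H$ be the adjointable operator $n\mapsto xn$. Then
\[
\kappa_D(\theta_{y,y'})=S_yS_{y'}^*,\qquad S_{my}=\kappa_B(\Theta(m))S_y,\qquad\theta_{x,y'n}=S_{xn^*}S_{y'}^*.
\]
The last identity shows that $\KK(Z_K^H)=\clsp\{S_xS_{y'}^*:x\in Z_K^H,\ y'\in\YY\}$. By Lemma~\ref{span} it is enough to use the elements $x=my$, and so $\KK(Z_K^H)=\clsp\,\kappa_B(B)\kappa_D(D)$.

It follows that the map in (2) is injective. It remains to identify its range, since (1) is then the case $K=H$. Let $(\sigma,U)$ be a covariant representation of $(A,K,\alpha)$ on $\WW$. Theorem~\ref{bimod}(2) gives a representation $\Psi_\sigma$ of $\KK(Z_K^H)$ on $Z_K^H\otimes\WW^K\cong\WW^H$. By Morita equivalence and \S\ref{sec:fix}, every representation of $\KK(Z_K^H)$ is equivalent to some $\Psi_\sigma$. Let $(\pi_\sigma,\mu_\sigma)$ be the associated pair. Then $\pi_\sigma=\sigma^H\circ i_B$ is the representation of Lemma~\ref{V}.

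We now apply Theorem~\ref{bimod}(2) twice to the system $C_0(G)$. From $(\sigma\circ j_G,U)$ we obtain operators $Q_y:\WW^K\to\WW^H$ for $y\in\YY$. By \eqref{adj} they satisfy $Q_{yn}=Q_y\sigma^K(n)$, and hence
\[
\mu_\sigma(\theta_{y,y'})=Q_yQ_{y'}^*.
\]
From $(1\otimes M,U\otimes\rho)$ we obtain operators $R_y:\II_K(\WW)\to\II_H(\WW)$ with $R_y^*[F]=[\bar yF]$. This formula shows that $R_y$ intertwines the representations of $A$, and that $\lambda_tR_y=R_{\lt_t(y)}\lambda_t$. So $y\otimes v\mapsto R_yv$ is a unitary
\begin{equation}\label{YI}
Y\otimes_{C_0(G/K)}\II_K(\WW)\cong\II_H(\WW)
\end{equation}
which intertwines the representations of $A$ and $G$, where on the left $A$ acts on the second factor and $G$ acts diagonally. With $D$ acting on the first factor, the left side is a $D$-triple, and \eqref{YI} carries $\theta_{y,y'}\otimes1$ to $R_yR_{y'}^*$.

Define $\tilde Q_y:L^2(G,\WW^K)\to L^2(G,\WW^H)$ by $(\tilde Q_y\zeta)(t)=Q_{\lt_t(y)}\zeta(t)$. By \eqref{adj}, $\tilde Q_y^*\{z\cdot\xi\}_H=\{z_1\cdot\xi\}_K$, where $z_1(t,r)=\overline{y(t^{-1}r)}z(t,r)$. Since $z_1'(s,r)=\overline{y(s)}z'(s,r)$, we have $V_K\tilde Q_y^*=R_y^*V_H$, and therefore
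\[
V_H\tilde\mu_\sigma(\theta_{y,y'})V_H^*=V_H\tilde Q_y\tilde Q_{y'}^*V_H^*=R_yR_{y'}^*.
\]
Together with Lemma~\ref{V}, this shows that $(\tilde\pi_\sigma,\tilde\mu_\sigma,1\otimes\rho)$ is equivalent to the $D$-triple $Y\otimes\II_K(\WW)$. In particular, $(\pi_\sigma,\mu_\sigma)$ is covariant.

Conversely, let $(\pi,\mu)$ be a covariant pair on $\HH$, so that $(\tilde\pi,\tilde\mu,1\otimes\rho)$ is a $D$-triple. Since $Y$ is an equivariant $D$\,--\,$C_0(G/K)$ imprimitivity bimodule, tensoring with the dual module gives a $C_0(G/K)$-triple $\VV$ such that our $D$-triple is equivalent to $Y\otimes\VV$. By Green's theorem, $\VV\cong\II_K(\WW)$ for some $(\sigma,U)$. So some unitary carries $(\tilde\pi,\tilde\mu,1\otimes\rho)$ to $(\tilde\pi_\sigma,\tilde\mu_\sigma,1\otimes\rho)$. It intertwines the two copies of $1\otimes\KK(L^2(G))$, and hence has the form $W\otimes1$. Then $W$ intertwines $\pi$ and $\pi_\sigma$ because $\Phi$ is surjective, and $\mu$ and $\mu_\sigma$ because $t\mapsto\beta_t(d)$ is continuous. Thus $(\pi,\mu)$ comes from the representation $W^*\Psi_\sigma(\cdot)W$.
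\end{proof}

We finish the section with an example which will give regularity. Theorem~\ref{bimod}(2), applied to $(M,\rho)$, identifies $Y\otimes_{C_0(G/K)}L^2(G/K)$ with $L^2(G/H)$. So $D$ acts on $L^2(G/H)$, and we denote this extension of $M$ by $M_D$.

\begin{prop}\label{regular}
Let $\pi$ be a representation of $B$ on $\HH$, and let $(\sigma,U)=(\tilde\pi,1\otimes\rho)$ on $\WW=\HH\otimes L^2(G)$. Identify $\WW^H$ with $\HH\otimes L^2(G/H)$ by $[\xi\otimes f]\mapsto\xi\otimes[f]$. Then
\[
\pi_\sigma=(\pi\otimes\lambda^{G/H})\circ\delta\quad\text{and}\quad\mu_\sigma=1\otimes M_D.
\]
In particular, $\sigma^H=((\pi\otimes\lambda^{G/H})\circ\delta)\rtimes(1\otimes M)$ and $\sigma^G=\pi\circ\Theta$.
\end{prop}

\begin{proof}
The formula for $\mu_\sigma$ is immediate from \eqref{adj}. For $\pi_\sigma$, it is enough to consider $\Theta(m)=\delta_u(b)$ as in Lemma~\ref{theta}(2); note that $u$ has compact support. Let $f,g\in C_c(G)$, and put
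\[
v_h(s)=(g\mid\lambda_s\rho_hf),\qquad v(s)=([g]\mid\lambda_s^{G/H}[f])=\int_H\Delta_H(h)^{-1/2}v_h(s)\,dh.
\]
The function $h\mapsto v_hu$ belongs to $C_c(H,B(G))$, so $vu=\int_H\Delta_H(h)^{-1/2}v_hu\,dh$ in $B(G)$. By Lemma~\ref{theta}(3), $\tilde\pi(m)=(\pi\otimes\lambda)(\delta(\delta_u(b)))$. So for $\xi,\eta\in\HH$,
\begin{align*}
\big([\eta\otimes g]\bigm|\pi_\sigma(\Theta(m))[\xi\otimes f]\big)&=\int_H\Delta_H(h)^{-1/2}\big(\eta\bigm|\pi(\delta_{v_hu}(b))\xi\big)\,dh\\
&=\big(\eta\bigm|\pi(\delta_v(\Theta(m)))\xi\big)\\
&=\big(\eta\otimes[g]\bigm|(\pi\otimes\lambda^{G/H})(\delta(\Theta(m)))(\xi\otimes[f])\big).\qedhere
\end{align*}
\end{proof}

\section{Induction for arbitrary coactions and subgroups}\label{sec:main}

Now let $\delta$ be any coaction of $G$ on $B$, with maximalisation $q:B^m\to B$. We identify $A=B\rtimes_\delta G$ with $B^m\rtimes_{\delta^m}G$, and apply \S\ref{sec:cov} to $\delta^m$. Put $\delta^{G/H}=(\id\otimes\lambda^{G/H})\circ\delta$, and define subspaces of $M(B\otimes\KK(L^2(G/H)))$ by
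\begin{align*}
B\rtimes_\delta(G/H)&=\clsp\{\delta^{G/H}(b)(1\otimes M(\varphi)):b\in B,\ \varphi\in C_0(G/H)\},\\
B\boxtimes D_K^H&=\clsp\{\delta^{G/H}(b)(1\otimes M_D(d)):b\in B,\ d\in D_K^H\}.
\end{align*}
When $H$ is normal in $G$, the first is the usual crossed product by the restricted coaction of $G/H$ \cite[Appendix~A]{enchilada}. In particular, $B\rtimes_\delta(G/G)=B$.

Let $\pi_0$ be a faithful representation of $B$, let $\sigma=\tilde\pi_0$ and $U=1\otimes\rho$, and put $J_H=\ker\sigma^H$. By Theorem~\ref{universal}(1) and Proposition~\ref{regular}, applied to $\pi_0\circ q$, the range of $\sigma^H$ is $(\pi_0\otimes\id)(B\rtimes_\delta(G/H))$. So $B\rtimes_\delta(G/H)$ is a $C^*$-algebra, and
\[
i_{B^m}(b)i_{G/H}(\varphi)\mapsto\delta^{G/H}(q(b))(1\otimes M(\varphi))
\]
identifies it with $A^H_{\max}/J_H$. By Theorem~\ref{bimod}(2),
\begin{equation}\label{JH}
J_H=Z_K^H\dashind J_K\quad\text{whenever $H\subset K$.}
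\end{equation}
Thus $Z_{G/K}^{G/H}(B,\delta):=Z_K^H(J)$ is a right-Hilbert $(B\rtimes_\delta(G/H))$\,--\,$(B\rtimes_\delta(G/K))$ bimodule, and we define
\[
\Ind_{G/K}^{G/H}:=Z_{G/K}^{G/H}(B,\delta)\dashind.
\]
For the full crossed products we induce with $Z_K^H$ itself.

\begin{thm}\label{main}
Let $\delta$ be any coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $H\subset K\subset L$ be any closed subgroups of $G$.

\textnormal{(1)} There is an isomorphism of right-Hilbert bimodules
\[
Z_{G/K}^{G/H}(B,\delta)\otimes_{B\rtimes_\delta(G/K)}Z_{G/L}^{G/K}(B,\delta)\cong Z_{G/L}^{G/H}(B,\delta).
\]
Hence $\Ind_{G/K}^{G/H}(\Ind_{G/L}^{G/K}\tau)\cong\Ind_{G/L}^{G/H}\tau$ for every representation $\tau$ of $B\rtimes_\delta(G/L)$.

\textnormal{(2)} For every representation $\pi$ of $B$, $\Ind_{G/G}^{G/H}\pi$ is equivalent to the quasi-regular representation $((\pi\otimes\lambda^{G/H})\circ\delta)\rtimes(1\otimes M)$.

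\textnormal{(3)} $Z_{G/K}^{G/H}(B,\delta)$ is a $(B\boxtimes D_K^H)$\,--\,$(B\rtimes_\delta(G/K))$ imprimitivity bimodule.

\textnormal{(4)} If $\delta$ is normal, then $B\rtimes_\delta(G/H)$ is canonically isomorphic to $B\rtimes_{\delta,r}(G/H)$. If also $H$ is normal in $K$, then $Z_{G/K}^{G/H}(B,\delta)$ is isomorphic to the bimodule with the same name in \cite[\S7]{fix}.

For maximal $\delta$, parts \textnormal{(1)} and \textnormal{(2)} also hold for the full crossed products.
\end{thm}

\begin{proof}
Part (1) is Theorem~\ref{stages} for the family $J$, or for the zero family in the full case. Part (2) follows, in both cases, from Theorem~\ref{bimod}(2) with $K=G$ and Proposition~\ref{regular} applied to $\pi\circ q$.

For (3), take $\sigma=\tilde\pi_0$. Since $\sigma^K$ is faithful on $A^K_{\max}/J_K$, the algebra $\KK(Z_K^H(J))$ acts faithfully on $Z_K^H\otimes\WW^K\cong\WW^H$. Its image is the range of $\Psi_\sigma$, which is $(\pi_0\otimes\id)(B\boxtimes D_K^H)$ by Theorem~\ref{universal}(2) and Proposition~\ref{regular}.

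Suppose that $\delta$ is normal. Then $j_{B^m}=j_B\circ q$ has the same kernel as $q$. Since $\sigma^G=\pi_0\circ q\circ\Theta$, Lemma~\ref{theta}(3) gives $J_G=J_G^r$. By \eqref{JH} and Proposition~\ref{reduced}, $J_H=J_H^r$ for all $H$. So $B\rtimes_\delta(G/H)\cong A_r^H$. By Theorem~\ref{universal}(1) and Lemma~\ref{theta}(3), $A_r^H$ is the closed span of $j_B(B)j_G(C_0(G/H))$, which is the definition of $B\rtimes_{\delta,r}(G/H)$. The bimodule of \cite[\S7]{fix} is defined as Rieffel's module for the action of $K/H$ on this algebra, so Proposition~\ref{reduced} completes the proof of (4).
\end{proof}

Part (3) extends the Morita equivalence of \cite[Theorem~6.2]{fix}, and leads to the imprimitivity theorem. By Theorem~\ref{universal}(1), every representation of $B\rtimes_\delta(G/H)$ has the form $\pi\rtimes\nu$ for a covariant pair of representations of $B$ and $C_0(G/H)$. We say that a representation $\mu$ of $D_K^H$ on the same space \emph{extends} $\nu$ if its composition with $C_0(G/H)\to M(D_K^H)$ is $\nu$. Recall that $H$ is \emph{co-amenable} in $K$ if $\lambda^{K/H}$ weakly contains the trivial representation.

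\begin{cor}\label{imp}
Let $H\subset K$ be any closed subgroups of $G$.

\textnormal{(1)} Let $\delta$ be maximal. A representation $\pi\rtimes\nu$ of $B\rtimes_{\delta,\max}(G/H)$ is equivalent to one induced from $B\rtimes_{\delta,\max}(G/K)$ if and only if $\nu$ extends to a representation $\mu$ of $D_K^H$ such that $(\pi,\mu)$ is covariant.

\textnormal{(2)} Let $\delta$ be arbitrary. A representation $\pi\rtimes\nu$ of $B\rtimes_\delta(G/H)$ is equivalent to one induced from $B\rtimes_\delta(G/K)$ if and only if there is such a $\mu$ for which $(\pi\circ q)\rtimes\mu$ factors through $B\boxtimes D_K^H$. The factorisation is automatic if $\delta$ is normal and $H$ is co-amenable in $K$.
\end{cor}

\begin{proof}
By Rieffel's imprimitivity theorem \cite[\S3.3]{tfb}, a representation is equivalent to one induced by a right-Hilbert bimodule $Z$ exactly when it is the composition of the left action with a representation of $\KK(Z)$. So (1) follows from Theorem~\ref{universal}(2), and the first assertion in (2) follows from that theorem and Theorem~\ref{main}(3).

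Now suppose that $\delta$ is normal and $H$ is co-amenable in $K$, and let $\mu$ be as in (1). Then $(\pi\circ q)\rtimes\mu\cong\Psi_\sigma$ for some covariant representation $(\sigma,U)$ of $(A,K,\alpha)$, and $\sigma^H\cong\pi\rtimes\nu$ factors through $A_r^H$. So $\sigma\rtimes U|_H$ factors through $A\rtimes_rH$. The representation of $(A,K,\alpha)$ induced from it is equivalent to $(\sigma\otimes1,U\otimes\lambda^{K/H})$, which therefore factors through $A\rtimes_rK$. Tensoring with almost invariant unit vectors for $\lambda^{K/H}$ shows that it weakly contains $\sigma\rtimes U$. Hence $\sigma^K$ factors through $A_r^K=B\rtimes_\delta(G/K)$, and $\Psi_\sigma$ factors through $\KK(Z_K^H(J))=B\boxtimes D_K^H$.
\end{proof}

\begin{remark}
Suppose that $H$ is normal in $K$. Then $Y$ is the usual imprimitivity bimodule for the free and proper action of $K/H$ on $G/H$, so $D_K^H=C_0(G/H)\rtimes_{\rt}(K/H)$, and $\mu=\nu\rtimes V$ for a unitary representation $V$ of $K/H$. Since $\beta$ fixes the canonical unitaries, $\tilde\mu$ sends them to the operators $V_{kH}\otimes1$. So, given that $(\pi,\nu)$ is covariant, slicing \eqref{cov} shows that $(\pi,\mu)$ is covariant exactly when $V$ commutes with $\pi(B)$. This is the covariance condition in \cite[Corollary~7.2]{fix}.

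At the other extreme, take $K=G$. Then Corollary~\ref{imp}(1) and Theorem~\ref{main}(2) characterise the quasi-regular representations for every closed subgroup $H$ of every locally compact group. The algebra $D_G^H=\KK(L^2(G/H))$ plays the part of the matrix units which are built from the Hecke algebra in \cite{hecke}.
\end{remark}

\end{document}
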